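# A short proof of the Ando–Matsuzawa theorem on property (FH) in p-unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and Matsuzawa proved that a closed subgroup of $\mathcal U_p(M,\tau)$, $1\le p<\infty$, with property (FH) is supported on a projection of finite trace. In particular, $\mathcal U_p(M,\tau)$ fails (FH) when $M$ is properly infinite. We give one short proof for all $p$, based on a single application of Jensen's inequality. It needs no assumption on the type of $M$ and no separability. We also give an elementary proof of their theorem that the norm unitary group of an infinite-dimensional C\*-algebra is not strongly unitarily representable.

## 1. Introduction

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $1\le p<\infty$. Write $\|x\|_p=\tau(|x|^p)^{1/p}$, and write $\|x\|_\infty$ for the operator norm. The *$p$-unitary group* is
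$$\mathcal U_p(M,\tau)=\{u\in\mathcal U(M):\|u-1\|_p<\infty\},$$
with the metric $\|u-v\|_p$. A topological group has *property (FH)* if each of its continuous affine isometric actions on a real Hilbert space has a fixed point.

The *support* of a subgroup $G\subset\mathcal U(M)$ is the projection $e\in M$ defined by
$$1-e=\bigwedge_{u\in G}1_{\{1\}}(u).$$
Thus $1-e$ projects onto the $G$-fixed vectors. Every $u\in G$ commutes with $e$ and satisfies $u=ue+(1-e)$.

**Theorem 1.** *Let $G$ be a subgroup of $\mathcal U_p(M,\tau)$ with property (FH), and let $e$ be its support.*

*(a) We have $\tau(e)<\infty$.*

*(b) The map $u\mapsto ue$ is an isomorphism of topological groups from $G$ onto a subgroup of $\mathcal U(eMe)$ with the strong operator topology. If $G$ is closed, then so is its image.*

In particular, if $G$ is closed and $M$ has separable predual, then $G$ is a Polish group of finite type.

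### Previous results

Pestov [P, §3.5] asked whether $\mathcal U_2(\ell^2)$ has (FH). Herbst and Neeb [HN] showed that $\mathcal U_p(\ell^2)$ fails (FH) for $1\le p<\infty$, by studying the first cohomology of highest weight representations.

Theorem 1 is due to Ando and Matsuzawa [AM, Theorems 4.17 and 4.28]. They assume that $G$ is closed, that $M$ has separable predual and, when $p>2$, that $M$ is properly infinite. Theirs is the only proof of the general statement that I know of. It has two cases.

- For $p\le 2$ there is a short argument using the cocycle $u\mapsto u-1\in L^2(M,\tau)$.
- For $p>2$ this cocycle is unavailable. They construct a family of affine actions indexed by a subspace of $L^q(M,\tau)$, where $1/p+1/q=1/2$. The closed graph theorem shows that the fixed point depends continuously on the index. They then split $M$ into atomic and diffuse summands and contradict this continuity in three separate cases.

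For $p>2$ they also prove a weaker statement by a longer argument, based on Leach's converse of Hölder's inequality [AM, Theorem 4.21].

Later, Ando, Doucha and Matsuzawa [ADM] constructed proper actions of these groups on $L^p(M,\tau)$. They also adapted the Delorme–Guichardet theorem to locally bounded Polish groups. The special case of Theorem 1(a) for compact subgroups of $\mathcal U_1(\ell^2)$ is proved by Haar averaging in [CSUY, Lemma 5].

### What is new

The contribution is the proof. Inequality (1) below shows, for all $p$ at once, that normalized projections of large trace are almost invariant vectors. If $\tau(e)=\infty$, they give one explicit action without a fixed point.

This removes the case distinction on $p$, the noncommutative Hölder inequality, the closed graph theorem, the decomposition of $M$ and all use of unbounded operators. It also removes the extra hypotheses listed above. No result of [AM] is used.

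Two ingredients are borrowed. Working in the representation $eL^2(M,\tau)$, with vectors built from subprojections of $e$, comes from [AM]. Making an affine action from a sequence of almost invariant vectors is the classical device behind Guichardet's theorem ([Gu]; see [BHV, §2.12]). We carry out this construction in full.

Section 4 is independent of the rest. It gives a short proof of the unitary representability theorem of [AM].

## 2. Proof of Theorem 1

Let $M$ act by left multiplication on $L^2=L^2(M,\tau)$, the Hilbert space completion of $\{y\in M:\|y\|_2<\infty\}$. This loses nothing, because the strong topology on $\mathcal U(M)$ is the same in all faithful normal representations.

Recall that every projection of $M$ is a sum of orthogonal projections of finite trace: by semifiniteness, any maximal orthogonal family of nonzero such subprojections will do. By normality, a projection of infinite trace therefore has subprojections of arbitrarily large finite trace.

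**The inequality.** Let $u,v\in\mathcal U_p(M,\tau)$ and put $a=|u-v|$, so that $0\le a\le2$. For $y\in M$ with $\|y\|_2=1$,
$$
\|(u-v)y\|_2^2=\langle a^2y,y\rangle\le 2\langle ay,y\rangle\le 2\langle a^py,y\rangle^{1/p}\le 2\,\|y\|_\infty^{2/p}\,\|u-v\|_p. \tag{1}
$$
The middle inequality is Jensen's inequality for the spectral measure of $a$ at the unit vector $y$. The last one holds because
$$\tau(y^*a^py)=\tau(a^{p/2}yy^*a^{p/2})\le\|y\|_\infty^2\,\tau(a^p).$$
Such vectors $y$ span a dense subspace of $L^2$. Hence (1) also shows that convergence in $\mathcal U_p(M,\tau)$ implies strong convergence.

**Proof of (a).** The subspace $K=eL^2$ is $G$-invariant and contains no nonzero $G$-fixed vector. Suppose that $\tau(e)=\infty$. Choose projections $f_n\le e$ in $M$ with $2^n\le\tau(f_n)<\infty$, and put
$$\xi_n=\tau(f_n)^{-1/2}f_n\in K\qquad(n\ge1).$$
Then $\|\xi_n\|_2=1$ and $\|\xi_n\|_\infty^2\le2^{-n}$. With $C=2\sum_n2^{-n/p}<\infty$, inequality (1) gives
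$$
\sum_n\|u\xi_n-v\xi_n\|_2^2\le C\,\|u-v\|_p\qquad(u,v\in G). \tag{2}
$$

Let $G$ act coordinatewise on $K^{\mathbb N}$, and consider
$$X=\Big\{(\eta_n)\in K^{\mathbb N}:\ \sum_n\|\eta_n-\xi_n\|_2^2<\infty\Big\}.$$
This is a translate of $\ell^2(\mathbb N,K)$, and we regard it as a real Hilbert space with origin $\xi=(\xi_n)$. By (2) with $v=1$, the group $G$ preserves $X$. It acts on $X$ by affine isometries.

For $\zeta\in\ell^2(\mathbb N,K)$, the orbit map $u\mapsto u\xi+u\zeta$ is continuous. Indeed, the first term is continuous by (2), and the second by strong continuity and dominated convergence. Since the action is isometric, it is jointly continuous.

By (FH) there is a fixed point $(\eta_n)\in X$. Each $\eta_n$ is a $G$-fixed vector of $K$, so it is zero. But the zero sequence is not in $X$, because $\|\xi_n\|_2=1$ for all $n$. This contradiction proves (a). ∎

**Proof of (b).** The group $G$ is contained in
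$$U_e=\{w+(1-e):w\in\mathcal U(eMe)\},$$
and $u\mapsto ue$ is an isomorphism $U_e\to\mathcal U(eMe)$ for the strong topologies. By (a), $e$ is a vector of $L^2$. For $u,v\in U_e$, the operator $a=|u-v|$ satisfies $a=eae$. Cauchy–Schwarz therefore gives
$$\|u-v\|_p^p\le2^{p-1}\tau(a)=2^{p-1}\langle ae,e\rangle\le2^{p-1}\|e\|_2\,\|(u-v)e\|_2.$$
So $U_e\subset\mathcal U_p(M,\tau)$, and strong convergence in $U_e$ implies convergence in the $p$-norm. The converse was noted after (1), so the two topologies agree on $U_e$. Finally, if $G$ is closed in $\mathcal U_p(M,\tau)$, then it is closed in $U_e$. ∎

## 3. Consequences

The other results of [AM] on property (FH) in $p$-unitary groups follow directly.

**Corollary 2.** *Let $1\le p<\infty$.*

*(i) The group $\mathcal U_p(M,\tau)$ has (FH) if and only if $\tau(1)<\infty$. In particular, it fails (FH) when $M$ is properly infinite.*

*(ii) A closed subgroup of $\mathcal U_p(\ell^2)$ with (FH) is a compact Lie group.*

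*(iii) If a subgroup $G\subset\mathcal U_p(M,\tau)$ has (FH), then its $*$-strong closure is contained in $\mathcal U_p(M,\tau)$.*

*Proof.* (i) The group contains $1-2f$ for every projection $f$ of finite trace. Its support dominates every such $f$, and so equals $1$. By Theorem 1, property (FH) forces $\tau(1)<\infty$.

Conversely, let $\tau(1)<\infty$, so that $\|\cdot\|_p\le\tau(1)^{1/p}\|\cdot\|_\infty$. Take a continuous affine isometric action on a Hilbert space and a point $x$. Choose $n$ such that every unitary $v$ with $\|v-1\|_\infty\le\pi/n$ moves $x$ by at most $1$. By Borel functional calculus, every unitary of $M$ is the $n$-th power of such a $v$. The orbit of $x$ is therefore bounded, and its circumcentre is a fixed point [BHV, Proposition 2.2.9].

(ii) Here the support has finite rank $k$, so the group is isomorphic to a closed subgroup of $\mathcal U(k)$.

(iii) We have $G\subset U_e\subset\mathcal U_p(M,\tau)$, and $U_e$ is $*$-strongly closed. ∎

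In [AM] the condition in (i) is phrased as "$M$ is finite". It must be read as $\tau(1)<\infty$. For example, $\ell^\infty$ is a finite algebra, but its $p$-unitary group for the counting trace fails (FH).

## 4. Unitary representability

A topological group is *strongly unitarily representable* (SUR) if it is isomorphic to a closed subgroup of some $\mathcal U(H)$ with the strong operator topology.

**Theorem 3** ([AM, Theorem 3.3]). *Let $A$ be a unital C\*-algebra. Each of the groups $(A,+)$, $(A_{\rm sa},+)$ and $\mathcal U(A)$, with the norm topology, is SUR if and only if $\dim A<\infty$.*

The proof in [AM] uses Stone's theorem, resolvent convergence, and the theorem that Banach subspaces of $L^0$ have cotype 2. We replace these by the parallelogram law.

The lemma below implies the known fact that $c_0$ is not SUR. See Galindo [Ga], who argues through Nikishin factorization and discusses the earlier work of Enflo and Megrelishvili. The point here is the elementary proof, and that the lemma applies directly to $\mathcal U(A)$.

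**Lemma 4.** *Let $\rho$ be a strongly continuous unitary representation of the additive group of real $c_0$, and let $(\delta_n)$ be the unit vector basis. Then $\rho(\delta_n)\to1$ strongly.*

*Proof.* Fix a vector $\eta_0$ and $\varepsilon>0$. Choose $m\in\mathbb N$ such that $\|\rho(x)\eta_0-\eta_0\|\le\varepsilon$ whenever $\|x\|_\infty\le1/m$. For $n\ge 1$ put
$$v_n=\rho(\delta_n/m),\qquad \eta_n=\tfrac12(1+v_n)\eta_{n-1}.$$
Then $\eta_n$ is the average of the vectors $\rho\big(\frac1m\sum_{k\in S}\delta_k\big)\eta_0$ over all $S\subset\{1,\dots,n\}$. Hence $\|\eta_n-\eta_0\|\le\varepsilon$. By the parallelogram law,
$$\|(v_n-1)\eta_{n-1}\|^2=4\big(\|\eta_{n-1}\|^2-\|\eta_n\|^2\big).$$
These numbers have sum at most $4\|\eta_0\|^2$, so they tend to $0$. Since $\rho(\delta_n)=v_n^m$,
$$\|\rho(\delta_n)\eta_0-\eta_0\|\le2\varepsilon+m\,\|(v_n-1)\eta_{n-1}\|\longrightarrow2\varepsilon .$$
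As $\varepsilon$ was arbitrary, the lemma follows. ∎

*Proof of Theorem 3.* If $\dim A<\infty$, the three groups are locally compact, so they are SUR through their regular representations.

Let $\dim A=\infty$, and let $C(Y)\subset A$ be a maximal abelian $*$-subalgebra. We recall why $Y$ is infinite. Otherwise $C(Y)$ is spanned by minimal projections $q_1,\dots,q_k$ with sum $1$, and maximality gives $q_iAq_i=\mathbb Cq_i$. For $a,b\in q_iAq_j$ we then have $\|a\|^2b=aa^*b\in\mathbb Ca$. So $\dim q_iAq_j\le1$, and $\dim A\le k^2$, a contradiction.

The infinite compact Hausdorff space $Y$ contains a sequence of disjoint nonempty open sets. Urysohn's lemma gives positive functions $a_n\in C(Y)$ of norm one with $a_na_l=0$ for $n\ne l$. The map $j(x)=\sum_nx_na_n$ is a linear isometry from $c_0$ into $C(Y)_{\rm sa}$, and $x\mapsto\exp(ij(x))$ is a continuous homomorphism from $c_0$ into $\mathcal U(A)$.

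By Lemma 4, every strongly continuous unitary representation of $A$ or $A_{\rm sa}$ sends $(a_n)$ to a sequence converging strongly to $1$. Every such representation of $\mathcal U(A)$ does the same to $(\exp(ia_n))$. But $\|a_n\|=1$ and $\|\exp(ia_n)-1\|=|\exp(i)-1|>0$ for all $n$. So none of these representations is a topological embedding. ∎

## References

[AM] H. Ando and Y. Matsuzawa, *Polish groups of unitaries*, arXiv:1906.05477 (2019). Theorem numbers refer to this version.

[ADM] H. Ando, M. Doucha and Y. Matsuzawa, *Large scale geometry of Banach-Lie groups*, arXiv:2011.10376 (2020).

[BHV] B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[CSUY] S. L. Cacciatori, T. Shioya, P. Ursino and S. Yokota, *Extreme amenability and failure of the Lévy property for the trace-class special unitary group*, arXiv:2611.11944 (2026).

[Ga] J. Galindo, *On unitary representability of topological groups*, Math. Z. 263 (2009); arXiv:math/0607193.

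[Gu] A. Guichardet, *Sur la cohomologie des groupes topologiques II*, Bull. Sci. Math. 96 (1972), 305–332.

[HN] M. Herbst and K.-H. Neeb, *On the first order cohomology of infinite-dimensional unitary groups*, Ann. Inst. Fourier 68 (2018), 2149–2176.

[P] V. G. Pestov, *Amenability versus property (T) for non locally compact topological groups*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1512.01572.
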